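\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ev}{\operatorname{ev}}
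\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Finiteness theorems for periodic welded knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a welded knot whose group has a non-cyclic finite quotient is $p$-periodic for only finitely many primes $p$. It has only finitely many periods altogether if its Alexander module is non-zero, or if its group is linear over some field and is not infinite cyclic. These are welded analogues of Flapan's theorem. We also prove that the rotations of a periodic diagram act faithfully on the knot group whenever that group is not infinite cyclic, which answers a question of Boden and Nicas. The proofs compare the circulant Jacobian of a periodic diagram in characteristic $p$ with the topology of the space of unitary representations of the knot group.
\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ has \emph{period} $q>1$ if it is carried to itself by a rotation of order $q$ about an axis that it does not meet. Fox \cite{Fox} conjectured that a non-trivial knot has only finitely many periods. This was proved by Flapan \cite{Flapan}, and Edmonds \cite{Edmonds} then bounded the periods in terms of the genus. Both arguments take place in the $3$-manifold obtained by removing the knot. There are also algebraic restrictions, namely Murasugi's congruence for the Alexander polynomial \cite{Murasugi} and its twisted versions due to Hillman, Livingston and Naik \cite{HLN}.

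Periodicity can be defined with diagrams, and in that form it extends to virtual knots \cite{Kauffman} and to welded knots \cite{FRR}. The latter are virtual knots taken modulo the forbidden overpass move, and they represent ribbon tori in $S^4$ \cite{Satoh}.

\begin{definition}[\cite{Lee,BN}]
Let $q>1$. A virtual knot diagram is \emph{$q$-periodic} if it avoids the origin of the plane and is preserved by the group of rotations of order $q$ about the origin. A virtual or welded knot has \emph{period $q$} if one of its diagrams is $q$-periodic.
\end{definition}

Lee \cite{Lee} asked whether Flapan's theorem holds for virtual knots. We study the welded form of his question.

\begin{question}\label{q:main}
Which welded knots have only finitely many periods?
\end{question}

A period of a virtual knot is a period of its welded class, so a finiteness theorem for a welded knot applies at once to all the virtual knots representing it. The welded problem lacks the usual tools, however. A virtual knot has a canonical representative in a thickened surface \cite{Kuperberg}, but the overpass move does not preserve this representative, and no $3$-manifold is available to take its place. What survives is the knot group $G_K$, which need not be torsion-free or residually finite.

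Two earlier results are closest to ours. Boden, Nicas and White \cite{BNW} extended Murasugi's congruence to almost classical knots. They deduced that an almost classical knot with $\Delta_K\neq 1$ has finitely many prime periods, and that it has finitely many periods if $\Delta_K$ is non-trivial modulo every prime. Boden and Nicas \cite{BN} proved that the welded periods of a classical knot are its classical periods, and so are finite in number if the knot is non-trivial.

Our first theorem asks only that some finite group be able to distinguish $K$ from the unknot.

\begin{theorem}\label{thm:A}
Let $K$ be a welded knot whose group has a non-cyclic finite quotient. Then $K$ has period $p$ for only finitely many primes $p$.
\end{theorem}

The hypothesis is equivalent to the existence of a non-constant coloring of $K$ by a finite quandle (Remark~\ref{rem:quandle}). It holds whenever $G_K$ is residually finite and not infinite cyclic. The second theorem bounds all periods, prime or not.

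\begin{theorem}\label{thm:B}
A welded knot $K$ has only finitely many periods in each of the following cases.
\begin{enumerate}
\item The Alexander module $G_K'/G_K''$ is non-zero.
\item $G_K\not\cong\ZZ$, and $G_K$ is linear over some field or, more generally, is virtually residually $\ell$ for some prime $\ell$.
\item For some non-cyclic finite quotient $F$ of $G_K$, the Alexander polynomial of $K$ twisted by the regular representation of $F$ is non-zero.
\end{enumerate}
\end{theorem}

Part (1) removes from the finiteness results of \cite{BNW} both the assumption of almost classicality and the conditions modulo primes. Classical knot groups are virtually residually $\ell$ \cite{AF}, so part (2) contains Flapan's theorem and the finiteness statement of \cite{BN}.

A $q$-periodic diagram $D$ determines an automorphism $\varphi_D$ of $G_K$ with $\varphi_D^q=1$. Boden and Nicas consider the order of $\varphi_D$ when the longitude is non-trivial. They note that $\varphi_D$ is the identity when $G_K\cong\ZZ$, and ask whether it can be the identity for a knot with trivial longitude and $G_K\not\cong\ZZ$ \cite[Proposition 5 and Question 6]{BN}. It cannot.

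\begin{theorem}\label{thm:C}
Let $D$ be a $q$-periodic diagram of a welded knot $K$. If $G_K\not\cong\ZZ$, then $\varphi_D$ has order exactly $q$ in $\Aut(G_K)$.
\end{theorem}

No assumption is made here on the longitude or on the finite quotients of $G_K$.

We outline the method. Let $M$ be a finite $G_K$-module of characteristic $p$ on whose cocycles a symmetry of order $p$ acts trivially. In Section~\ref{sec:periodic} we show that the circulant structure of the Jacobian then identifies its kernel with its cokernel. As a result, cocycles lift along surjections of such modules, and their values on a meridian can be prescribed modulo the action of its centralizer. The map used is induced by the off-diagonal block in the triangular form of \cite[\S 4]{BNW}. Letting the symmetry act on representations is an idea taken from \cite{HLN}.

If there were infinitely many prime periods, these two properties would hold for all finite-dimensional complex modules. In Section~\ref{sec:unitary} we show that the space of unitary representations of $G_K$ would then be a compact manifold, inside which the image of a meridian could be moved to the identity. A meridian normally generates $G_K$, and it follows that every unitary representation would be abelian. In Section~\ref{sec:faithful} we combine this with theorems of Kaplansky and Dunwoody to prove Theorem~\ref{thm:C}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:periods}, where we also give examples.

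These theorems do not settle Question~\ref{q:main} for every welded knot. Remark~\ref{rem:left} describes the cases that remain.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and record some facts about cocycles and about automorphisms of finite order.

\subsection{The group of a welded knot}
Knots are oriented. The arcs of a virtual knot diagram run from one classical under-crossing to the next. Number them cyclically as $x_0,x_1,\ldots$ along the knot. The knot group is generated by the arcs, subject to the Wirtinger relations
\begin{equation}\label{eq:wirt}
x_{i+1}=u_i^{-1}x_iu_i,\qquad u_i=x_{k(i)}^{\ep_i},
\end{equation}
where $x_{k(i)}$ is the arc passing over the end of $x_i$ and $\ep_i=\pm1$ is the sign of that crossing. The generators are all conjugate, and their conjugates are called \emph{meridians}. The group, together with its class of meridians, is an invariant of the welded knot.

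Throughout the paper $K$ is a welded knot, $G=G_K$, and $\mu\in G$ is a fixed meridian. We write $C$ for the centralizer of $\mu$ in $G$. The group $G$ is finitely presented, it is normally generated by $\mu$, and $G/G'\cong\ZZ$. Hence a quotient of $G$ is cyclic if it is abelian, or even if the image of $\mu$ is central in it.

\begin{remark}\label{rem:quandle}
If $G$ has a non-cyclic finite quotient, then the conjugacy class of $\mu$ in it is a quandle that colors $K$ non-trivially. Conversely, a coloring by a finite quandle gives an action of $G$ on that quandle. If the action has abelian image, then all the colors act in the same way. Each color fixes itself, so the colors do not change at under-crossings, and the coloring is constant.
\end{remark}

\subsection{Cocycles}
Let $M$ be a left $G$-module. We denote by $Z^1(M)$ the group of \emph{cocycles}, that is, maps $c\colon G\to M$ with $c(gh)=c(g)+g\,c(h)$. The functor $Z^1$ is left exact. Let $M_C$ be the quotient of $M$ by the subgroup generated by the elements $gm-m$ with $g\in C$ and $m\in M$. Evaluation at the meridian gives a map
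\[
\ev_M\colon Z^1(M)\longrightarrow M_C,\qquad c\longmapsto[c(\mu)],
\]
which vanishes on coboundaries.

\begin{definition}
(i) A surjection of $G$-modules $M\to M''$ is \emph{liftable} if $Z^1(M)\to Z^1(M'')$ is surjective.

(ii) An automorphism $\alpha$ of $G$ \emph{fixes} $M$ if $c\circ\alpha=c$ for every $c\in Z^1(M)$.
\end{definition}

Coboundaries always lift, so a surjection is liftable if and only if it induces a surjection on $H^1$. If $\alpha$ fixes $M$, then applying the definition to coboundaries shows that $\alpha(g)$ and $g$ act in the same way on $M$ for all $g\in G$.

\subsection{Automorphisms of finite order}

\begin{lemma}\label{lem:finite}
For each finite $G$-module $M$ there is an integer $e\geq1$ such that $\alpha^e$ fixes $M$ for all $\alpha\in\Aut(G)$.
\end{lemma}

\begin{proof}
A cocycle, together with the action of $G$, is a homomorphism from $G$ to the finite group $M\rtimes\Aut(M)$. There are finitely many such homomorphisms, and $\Aut(G)$ permutes them.
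\end{proof}

We use Platonov's theorem that a finitely generated linear group over any field is virtually residually $\ell$ for some prime $\ell$; see \cite[Theorem 4.7]{Wehrfritz}. The next lemma is standard, compare \cite{BL}.

\begin{lemma}\label{lem:resl}
Let $L$ be a finitely generated group that is virtually residually $\ell$. There is an integer $e\geq1$ such that, for each $\alpha\in\Aut(L)$ of finite order, the order of $\alpha^e$ is a power of $\ell$.
\end{lemma}

\begin{proof}
Choose a characteristic subgroup $H$ of finite index that is residually $\ell$, and let $e$ be the order of $\Aut(L/[H,H]H^\ell)$. Let $\beta$ be a power of $\alpha^e$ whose order is prime to $\ell$. By Burnside's theorem on coprime automorphisms, $\beta$ acts trivially on each characteristic finite $\ell$-quotient of $H$, and hence on $H$. For $g\in L$ we have $\beta(g)=gh$ with $h\in H$, and so $\beta^j(g)=gh^j$. The order of $h$ is therefore finite and prime to $\ell$, which forces $h=1$. Thus $\beta=1$.
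\end{proof}

\begin{lemma}\label{lem:largep}
Let $V$ be a finite-dimensional $\CC G$-module. For all but finitely many primes $p$, every $\alpha\in\Aut(G)$ with $\alpha^p=1$ fixes $V$.
\end{lemma}

\begin{proof}
Put $r=\dim V+1$, and let $L$ be the quotient of $G$ by the intersection of the kernels of all homomorphisms $G\to\GL_r(\CC)$. This is a characteristic quotient. On each irreducible component of $\Hom(G,\GL_r(\CC))$, choose a point outside those of the countably many closed sets $\{\rho:\rho(g)=1\}$ that do not contain the component. The direct sum of the chosen representations is faithful on $L$, so $L$ is linear. By Lemma~\ref{lem:resl}, $\alpha$ acts trivially on $L$ once $p\neq\ell$ and $p\nmid e$. A cocycle with values in $V$ defines an affine action on $V$, hence a representation in $\GL_r(\CC)$, and this factors through $L$.
\end{proof}

\section{The Jacobian of a periodic diagram}\label{sec:periodic}

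In this section we derive two conditions on the cocycles of a periodic knot. They are stated in Proposition~\ref{prop:key}.

\subsection{The periodic presentation}
Let $D$ be a $q$-periodic diagram of $K$ with at least one classical crossing. The rotation group acts freely on the circle parametrizing $D$. Thus $D$ has $qn$ arcs for some $n\geq1$, and one of the generators of the rotation group sends each $x_i$ to $x_{i+n}$. This defines the automorphism
\[
\varphi=\varphi_D\colon G\to G,\qquad \varphi(x_i)=x_{i+n}.
\]
We identify the group of $D$ with $G$ in such a way that $x_0=\mu$. It is convenient to let $i$ range over $\ZZ$, with $x_{i+qn}=x_i$, and to choose the function $k\colon\ZZ\to\ZZ$ in \eqref{eq:wirt} so that $k(i+n)=k(i)+n$. Then $u_{i+n}=\varphi(u_i)$.

Set $w_0=1$ and $w_{i+1}=w_iu_i$ for $i\geq0$, so that $w_ix_i=\mu w_i$. We put
\begin{equation}\label{eq:w}
w=w_n,\qquad \lambda=w_{qn}=w\,\varphi(w)\cdots\varphi^{q-1}(w).
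\end{equation}
Since $x_{qn}=x_0$, the element $\lambda$ lies in $C$. Up to a power of $\mu$ it is the longitude.

Let $M$ be a $G$-module. For a sequence $c=(c_i)_{i\in\ZZ}$ in $M$, define the sequence $Jc$ by
\[
(Jc)_i=u_ic_{i+1}-c_i+(1-x_i)d_i,\qquad
d_i=\begin{cases}c_{k(i)}&\text{if }\ep_i=1,\\ -u_ic_{k(i)}&\text{if }\ep_i=-1.\end{cases}
\]
This is the Fox Jacobian of the relations $u_ix_{i+1}=x_iu_i$. Recording the values $c_i=c(x_i)$ identifies $Z^1(M)$ with the set of $qn$-periodic solutions of $Jc=0$.

We have $w_i(Jc)_i=w_{i+1}c_{i+1}-w_ic_i+(1-\mu)w_id_i$. Summing over one period gives, for every sequence $c$,
\begin{equation}\label{eq:tele}
\sum_{i=0}^{n-1}w_i(Jc)_i\equiv wc_n-c_0\pmod{(\mu-1)M}.
\end{equation}

\subsection{Comparing the kernel and the cokernel}
Suppose now that $\varphi$ fixes $M$. Then $J$ commutes with the shift $S$ defined by $(Sc)_i=c_{i+n}$. Let
\[
A_M\colon M^n\to M^n
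\]
be the restriction of $J$ to the $n$-periodic sequences. Every cocycle is $\varphi$-invariant, so $Z^1(M)=\ker A_M$.

Given $v\in\ker A_M$, define a sequence $\tilde v$ by $\tilde v_i=\lfloor i/n\rfloor v_i$. Then $S\tilde v-\tilde v=v$, so $SJ\tilde v-J\tilde v=Jv=0$ and $J\tilde v$ is $n$-periodic. We obtain a homomorphism
\[
\delta_M\colon Z^1(M)\longrightarrow\coker A_M,\qquad v\longmapsto[J\tilde v].
\]
It commutes with homomorphisms between modules fixed by $\varphi$.

\begin{lemma}\label{lem:inj}
If $\varphi$ fixes $M$ and $qM=0$, then $\delta_M$ is injective.
\end{lemma}

\begin{proof}
Suppose $J\tilde v=Jy$ with $y$ an $n$-periodic sequence, and let $c=\tilde v-y$. Then $Jc=0$ and $Sc-c=v$. Hence $S^qc-c=qv=0$, so $c$ is a cocycle. Cocycles are $n$-periodic, and therefore $v=0$.
\end{proof}

\begin{lemma}\label{lem:tau}
If $\varphi$ fixes $M$ and $\delta_M$ is surjective, then $c\mapsto[c(\mu)]$ maps $Z^1(M)$ onto
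\[
\overline M=M/\big((\mu-1)M+(w-1)M\big).
\]
\end{lemma}

\begin{proof}
Define $\tau\colon M^n\to\overline M$ by $\tau(y)=\sum_{i=0}^{n-1}w_iy_i$. It is surjective because $w_0=1$. By \eqref{eq:tele} it vanishes on the image of $A_M$. By \eqref{eq:tele} again, $\tau(J\tilde v)=[wv_0]=[v(\mu)]$ for $v\in Z^1(M)$. So the map in question is the composite of two surjections.
\end{proof}

\begin{proposition}\label{prop:key}
Let $q$ be a power of a prime $p$, and let $D$ be a $q$-periodic diagram of $K$. Let $M$ be a finite $G$-module such that $qM=0$ and $\varphi_D$ fixes $M$. Then:
\begin{enumerate}
\item every surjection $M\to M''$ onto a module fixed by $\varphi_D$ is liftable;
\item $\ev_M$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel and cokernel of an endomorphism of a finite abelian group have the same order. By Lemma~\ref{lem:inj}, $\delta_M$ and $\delta_{M''}$ are therefore isomorphisms. The map $\coker A_M\to\coker A_{M''}$ is surjective, and this proves (1).

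For (2), note that $w^{-1}\mu w=\varphi(\mu)$, so the actions of $w$ and $\mu$ on $M$ commute. By \eqref{eq:w}, $\lambda$ acts on $M$ as $w^q$. Hence $w$ acts on the finite $p$-group
\[
N=M/\big((\mu-1)M+(\lambda-1)M\big)
\]
with $w^q=1$, and so $w-1$ is nilpotent on $N$. Let $N_0\subset N$ consist of the classes $[c(\mu)]$ with $c\in Z^1(M)$. Applying \eqref{eq:tele} to a cocycle shows that $(w-1)N_0=0$, while Lemma~\ref{lem:tau} shows that $N=N_0+(w-1)N$. Thus $(w-1)N=(w-1)^2N$, and by nilpotence this group is zero. So $N=N_0$. Since $\mu,\lambda\in C$, the group $M_C$ is a quotient of $N$, and (2) follows.
\end{proof}

\section{Unitary representations of the knot group}\label{sec:unitary}

In this section we show that the two conclusions of Proposition~\ref{prop:key} cannot both hold for all complex representations, unless the finite quotients of $G$ are cyclic. No symmetry is involved. Cocycles enter as tangent vectors, following Weil \cite{Weil}. The use of compact groups to study the normal closure of an element goes back to Gerstenhaber and Rothaus \cite{GR}.

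\begin{theorem}\label{thm:unitary}
Suppose that
\begin{enumerate}
\item every surjection of finite-dimensional $\CC G$-modules is liftable, and
\item $\ev_V$ is surjective for every finite-dimensional $\CC G$-module $V$.
\end{enumerate}
Then every homomorphism $G\to U(r)$ has abelian image. In particular, every finite quotient of $G$ is cyclic.
\end{theorem}

\begin{proof}
Fix $r$ and let $\mathcal R=\Hom(G,U(r))$. This is a compact real algebraic set. For $\rho\in\mathcal R$, write $\fu_\rho$ for the Lie algebra $\fu(r)$ with $G$ acting by conjugation through $\rho$.

\begin{claim}\label{cl:smooth}
$\mathcal R$ is a smooth manifold, and its tangent space at $\rho$ is $Z^1(\fu_\rho)$.
\end{claim}

A priori the components of $\mathcal R$ may have different dimensions. The claim means in particular that each $c\in Z^1(\fu_\rho)$ arises from a smooth path in $\mathcal R$ of the form $\rho_s(g)=(1+s\,c(g)+O(s^2))\rho(g)$.

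To prove it, let $\rho\colon G\to\GL_r(\CC)$ be any representation, let $m\geq2$, and let $\rho_m\colon G\to\GL_r(\CC[s]/(s^m))$ be a representation reducing to $\rho$ modulo $s$. For $j\leq m$, make $V_j=\Mat_r(\CC[s]/(s^j))$ into a $G$-module by
\[
g\cdot X=\rho_m(g)X\rho(g)^{-1}.
\]
Write $\rho_m(g)=(1+s\,c(g))\rho(g)$ with $c(g)\in V_{m-1}$. The equation $\rho_m(gh)=\rho_m(g)\rho_m(h)$ says exactly that $c\in Z^1(V_{m-1})$. By (1), $c$ lifts to some $c'\in Z^1(V_m)$. The same computation shows that $\rho_{m+1}=(1+s\,c')\rho$ is a representation over $\CC[s]/(s^{m+1})$, and it reduces to $\rho_m$.

It follows that each Zariski tangent vector to the scheme $\Hom(G,\GL_r)$ at $\rho$ is tangent to a formal arc. Write the completed local ring at $\rho$ as $\CC[[y_1,\ldots,y_d]]/\mathfrak a$, where $d$ is the dimension of the tangent space. If $\mathfrak a$ contained a non-zero series, its homogeneous part of lowest degree would vanish on the tangent vector of each formal arc, hence on all of $\CC^d$. This is impossible, so $\mathfrak a=0$ and the scheme is smooth.

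Now $\mathcal R$ is the set of real points of a real scheme whose complexification is $\Hom(G,\GL_r)$. That real scheme is smooth as well. Its real points therefore form a manifold, whose tangent spaces are the real Zariski tangent spaces $Z^1(\fu_\rho)$. This proves Claim~\ref{cl:smooth}.

\begin{claim}\label{cl:conn}
$\mathcal R$ is connected.
\end{claim}

Consider the continuous function
\[
E(\rho)=\sum_{j=1}^r|z_j-1|^4,
\]
where $z_1,\ldots,z_r$ are the eigenvalues of $\rho(\mu)$. Let $\rho$ minimize $E$ on some component of $\mathcal R$, and put $T=\rho(\mu)$. We will show that $T=1$. Then $\rho$ is trivial, because $\mu$ normally generates $G$, and the claim follows.

For each eigenvalue $z$ of $T$, let $P_z$ be the orthogonal projection onto its eigenspace. This commutes with $\rho(C)$, so the functional $X\mapsto\tr(XP_z)$ factors through $(\fu_\rho)_C$. Hypothesis (2), applied to $\fu_\rho\otimes\CC$, shows that $\ev\colon Z^1(\fu_\rho)\to(\fu_\rho)_C$ is surjective. Fix an eigenvalue $z$, and choose a cocycle $c$ for which $c(\mu)$ has the same class as $\sqrt{-1}\,P_z/\operatorname{rank}P_z$. Then
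\[
\tr(c(\mu)P_z)=\sqrt{-1},\qquad \tr(c(\mu)P_{z'})=0\quad\text{for }z'\neq z.
\]
Let $\rho_s$ be a path in $\mathcal R$ through $\rho$ with tangent vector $c$. By first order perturbation theory, the eigenvalues of $\rho_s(\mu)$ near an eigenvalue $z'$ of $T$ have the form $z'\exp(\sqrt{-1}\,\theta)$ with $\theta=O(s)$. The sum of these angles $\theta$ is $s+O(s^2)$ if $z'=z$, and it is $O(s^2)$ otherwise.

Let $h(a)=|\exp(\sqrt{-1}\,a)-1|^4=16\sin^4(a/2)$, and write $z=\exp(\sqrt{-1}\,a)$. We find that
\[
E(\rho_s)=E(\rho)+h'(a)\,s+O(s^2).
\]
Minimality gives $h'(a)=0$, so $z=\pm1$. This holds for every eigenvalue of $T$.

Suppose that $-1$ is an eigenvalue, and take $z=-1$ in the construction above. Let $\theta_1,\ldots,\theta_b$ be the angles of the eigenvalues near $-1$. We have $h(\theta)=O(\theta^4)$ and $h(\pi+\theta)=16-8\theta^2+O(\theta^4)$. Therefore
\[
E(\rho_s)-E(\rho)=-8\sum_{j=1}^b\theta_j^2+O(s^4)\leq-\frac8b\,s^2+O(|s|^3).
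\]
This is negative for small $s\neq0$, a contradiction. Hence $T=1$, which proves Claim~\ref{cl:conn}.

At the trivial representation the tangent space of $\mathcal R$ is $\Hom(G,\fu(r))$, of dimension $r^2$. So $\mathcal R$ is a connected manifold of dimension $r^2$. The representations that factor through $G/G'\cong\ZZ$ form a copy of $U(r)$ in $\mathcal R$. This copy is closed by compactness and open by invariance of domain, so it is all of $\mathcal R$. Finally, every finite group has a faithful unitary representation, so the finite quotients of $G$ are abelian and hence cyclic.
\end{proof}

\section{The action of the rotations on the knot group}\label{sec:faithful}

In this section we prove Theorem~\ref{thm:C}. It involves infinite modules, for which the counting argument of Proposition~\ref{prop:key} is not available. We use two classical theorems instead.

\begin{itemize}
\item (Kaplansky \cite{Kaplansky}; see also \cite{Montgomery}.) For any group $G$, if $X,Y\in\Mat_n(\CC G)$ satisfy $YX=I$, then $XY=I$.
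\item (Dunwoody \cite{Dunwoody}.) A group has cohomological dimension at most one over a field if and only if it acts on a tree with finite stabilizers whose orders are invertible in the field. If such a group is finitely generated, then it is virtually free.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A diagram without classical crossings has group $\ZZ$, so Section~\ref{sec:periodic} applies to $D$. If $\varphi_D$ has order less than $q$, then a group of rotations of some prime order $p$ acts trivially on $G$. Regarding $D$ as a $p$-periodic diagram, we may assume that $q=p$ and $\varphi=1$. We must show that $G\cong\ZZ$.

Now $\varphi$ fixes every module, and $x_{i+n}=x_i$ in $G$. Divide a sequence $c$ into the column vectors $c^{(m)}=(c_{mn},\ldots,c_{mn+n-1})^{T}$. There are matrices $A_j\in\Mat_n(\ZZ G)$, almost all zero, such that for every module
\[
(Jc)^{(m)}=\sum_{j\in\ZZ}A_j\,c^{(m+j)}.
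\]
Put $A=\sum_jA_j$ and $A'=\sum_jjA_j$. Then $A_M$ is multiplication by $A$, and $\delta_M(v)=[A'v]$.

Let $\zeta\in\CC$ be a primitive $p$-th root of unity, let $R=\ZZ[\zeta]G$, and let $\varpi=\zeta-1$. The element $\varpi$ is central in $R$, it is not a zero divisor, and $R/\varpi R=\F_pG$. Define
\[
B=\sum_j\zeta^jA_j=A+\varpi B',
\]
and note that $B'\equiv A'\pmod\varpi$.

\begin{claim}\label{cl:Y}
There is a matrix $Y\in\Mat_n(R)$ with $YB=BY=\varpi I$.
\end{claim}

Let $N$ be the left $R$-module of row vectors of length $n$ modulo the span of the rows of $B$. Let $v\in N^n$ be the column formed by the images of the standard basis vectors, so that $Bv=0$. The sequence given by $c^{(m)}=\zeta^mv$ is $pn$-periodic and satisfies $Jc=0$. It is thus a cocycle with values in $N$. As $x_{i+n}=x_i$, we get $c^{(1)}=c^{(0)}$, that is, $\varpi v=0$. This means that $YB=\varpi I$ for some $Y$. Kaplansky's theorem, applied to $B$ and $\varpi^{-1}Y$, gives $BY=\varpi I$ and proves the claim.

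Let $\overline Y\in\Mat_n(\F_pG)$ be the reduction of $Y$.

\begin{claim}\label{cl:retract}
For each $\F_pG$-module $M$, we have $\overline Y(M^n)\subset Z^1(M)$, and $\overline YA'v=v$ for all $v\in Z^1(M)$.
\end{claim}

Reducing $BY=\varpi I$ modulo $\varpi$ gives $A\overline Y=0$, which is the first assertion. Let $x$ be the column with entries $x_i-1\in\ZZ G$ for $0\leq i<n$. It comes from a coboundary, so $Ax=0$. Hence $\varpi x=YBx=\varpi YB'x$, and so $x=YB'x$. Modulo $\varpi$ this becomes $x=\overline YA'x$, an identity between columns with entries in the augmentation ideal $I_p\subset\F_pG$. Each cocycle $v\in Z^1(M)$ is of the form $g\mapsto f(g-1)$ for a homomorphism $f\colon I_p\to M$ of left modules. Applying $f$ to the identity proves the claim.

Let $M\to M''$ be a surjection of $\F_pG$-modules and let $v\in Z^1(M'')$. If $y\in M^n$ lifts $A'v$, then by Claim~\ref{cl:retract} the cocycle $\overline Yy$ lifts $v$. So the functor $Z^1=\Hom(I_p,-)$ is exact on $\F_pG$-modules, and $I_p$ is projective. In other words, $G$ has cohomological dimension at most one over $\F_p$. By Dunwoody's theorem, $G$ is virtually free and has no element of order $p$.

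The element $w$ commutes with $\mu$, because $x_n=x_0$. Thus
\[
\langle\mu,w\rangle=\langle\mu\rangle\times\Phi,\qquad\text{where }\Phi=\langle\mu,w\rangle\cap G'
\]
is cyclic. A virtually free group does not contain $\ZZ^2$, so $\Phi$ is finite, and its order is prime to $p$. Put $\nu=\sum_{h\in\Phi}h$.

\begin{claim}\label{cl:modp}
There is a cocycle $c\in Z^1(\F_pG)$ with $c|_\Phi=0$ and $c(\mu)=\nu$.
\end{claim}

Let $M=\F_pG$. We first check that $\delta_M$ is surjective. Given $y\in M^n$, put $v=\overline Yy\in Z^1(M)$ and $y'=y-A'v$. Then $\overline Yy'=0$ by Claim~\ref{cl:retract}. Lift $y'$ to a column $\hat y\in R^n$, and write $Y\hat y=\varpi z$. Then $\varpi\hat y=BY\hat y=\varpi Bz$, so $\hat y=Bz$. Reducing modulo $\varpi$ shows that $y'$ lies in the image of $A$, and therefore $[y]=\delta_M(v)$.

By Lemma~\ref{lem:tau}, there is a cocycle $c$ with
\begin{equation}\label{eq:cnu}
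c(\mu)-\nu\in(\mu-1)M+\sum_{h\in\Phi}(h-1)M.
\end{equation}
Subtracting a coboundary preserves \eqref{eq:cnu}. Since $H^1(\Phi;M)=0$, we may therefore assume that $c|_\Phi=0$. For $h\in\Phi$ we then have $h\,c(\mu)=c(h\mu)=c(\mu h)=c(\mu)$. Averaging \eqref{eq:cnu} over $\Phi$ shows that $c(\mu)-\nu=(\mu-1)m$ for some $\Phi$-invariant $m\in M$. Subtracting the coboundary of $m$ proves the claim.

We now pass to characteristic zero by taking a level set, as in the construction of almost invariant sets in the theory of ends.

\begin{claim}\label{cl:integral}
There is a cocycle $\hat c\in Z^1(\ZZ G)$ with $\hat c(\mu)=\nu$.
\end{claim}

View the elements of a group ring as finitely supported functions on $G$, with $(gf)(y)=f(g^{-1}y)$. With $c$ as in Claim~\ref{cl:modp}, define $f\colon G\to\F_p$ by $f(y)=c(y^{-1})(1)$. The cocycle identity gives $gf-f=c(g)$ for all $g\in G$. Moreover, $f$ vanishes on $\Phi$. The equation $\mu f-f=\nu$ now says that $f(\mu^{-1}y)=1$ for $y\in\Phi$, and that $f(\mu^{-1}y)=f(y)$ for $y\notin\Phi$.

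Let $\hat f\colon G\to\ZZ$ be the characteristic function of $f^{-1}(1)$, and set $\hat c(g)=g\hat f-\hat f$. The support of $\hat c(g)$ is contained in that of $c(g)$, so $\hat c$ is a cocycle with values in $\ZZ G$. The description of $f$ above gives $\hat c(\mu)=\nu$, which proves the claim.

Let $V$ be a $\CC G$-module and let $m\in V$. The map $g\mapsto\hat c(g)m$ is a cocycle, and its value on $\mu$ is $\nu m$. Since $\Phi\subset C$, this has the same class in $V_C$ as $|\Phi|\,m$. Hence $\ev_V$ is surjective. Also, $H^2(G;V)=0$ for all such $V$ because $G$ is virtually free, so every surjection of $\CC G$-modules is liftable. By Theorem~\ref{thm:unitary}, all finite quotients of $G$ are cyclic. A finitely generated virtually free group is residually finite, so $G$ is abelian, and $G\cong\ZZ$.
\end{proof}

\begin{corollary}\label{cor:aut}
If $G\not\cong\ZZ$, then every period of $K$ is the order of an element of $\Aut(G)$. In particular, $K$ has finitely many periods if the torsion of $\Aut(G)$ is bounded. \qed
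\end{corollary}

\section{Periods of welded knots}\label{sec:periods}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}, and we apply them to some examples.

\subsection{Prime periods}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:unitary}, at least one of the following exists.
\begin{enumerate}
\item[(a)] A surjection $f\colon V\to V''$ of finite-dimensional $\CC G$-modules that is not liftable.
\item[(b)] A finite-dimensional $\CC G$-module $V$, with a non-zero $C$-invariant linear functional $\eta$ such that $\eta(c(\mu))=0$ for all $c\in Z^1(V)$.
\end{enumerate}
We choose these data once and for all, and reduce them modulo large primes.

Fix a finite presentation of $G$ and bases of the modules. Then $Z^1(V)$ is the kernel of a finite matrix, the Fox Jacobian of the presentation evaluated on $V$, and likewise for $V''$. Let $R\subset\CC$ be a finitely generated subring over which the modules and $f$, or $\eta$, are defined. After enlarging $R$, we may assume that each of these Jacobians, and $f$ or $\eta$, can be brought to the form $\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$ by row and column operations invertible over $R$. The cocycles defined over $R$ then form free $R$-modules. In case (a), we enlarge $R$ again so that the map induced by $f$ between these free modules can also be brought to that form.

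For all but finitely many primes $p$ there is a homomorphism from $R$ to a finite field $\F$ of characteristic $p$. Let $M$ and $M''$ be the resulting reductions of $V$ and $V''$. By the choice of $R$, the spaces $Z^1(M)$ and $Z^1(M'')$ are spanned over $\F$ by reductions of cocycles defined over $R$, and all the maps above keep their ranks. In case (a), $M\to M''$ is therefore a surjection that is not liftable. In case (b), the reduction of $\eta$ is a non-zero functional on $M_C$ that kills the image of $\ev_M$.

Suppose that $K$ has a $p$-periodic diagram $D$. If $p$ is large, then $\varphi_D$ fixes $V$ and $V''$ by Lemma~\ref{lem:largep}. It then fixes $M$ and $M''$, by the description of their cocycles just given. In either case this contradicts Proposition~\ref{prop:key}. So the prime periods of $K$ are bounded.
\end{proof}

\subsection{Prime power periods}
Every divisor $d>1$ of a period is again a period. If $K$ has infinitely many periods but only finitely many prime periods, then there is a prime $p$ all of whose powers are periods. This has strong consequences for $G$. We write $b_1(H)=\dim H_1(H;\QQ)$.

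\begin{lemma}\label{lem:allp}
Suppose that every power of the prime $p$ is a period of $K$. Then, for every finite $p$-primary $G$-module $M$, the map $\ev_M$ is surjective and every surjection $M\to M''$ is liftable.
\end{lemma}

\begin{proof}
Choose $m\geq1$ with $p^mM=0$, and choose $e$ as in Lemma~\ref{lem:finite} for both $M$ and $M''$. Let $p^a$ be the largest power of $p$ dividing $e$, and let $D$ be a $p^{a+m}$-periodic diagram. The $e$-th powers of its rotations form the subgroup of order $p^m$, and they induce automorphisms that fix $M$ and $M''$. Now apply Proposition~\ref{prop:key} to $D$, regarded as a $p^m$-periodic diagram.
\end{proof}

\begin{proposition}\label{prop:structure}
Suppose that every power of the prime $p$ is a period of $K$. Let $H$ be a normal subgroup of finite index in $G$, and let $F=G/H$.
\begin{enumerate}
\item $H_1(H;\ZZ)$ has no $p$-torsion.
\item If $\widetilde H\subset H$ is normal in $G$ and $[H:\widetilde H]$ is a power of $p$, then
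\[
b_1(\widetilde H)-1=[H:\widetilde H]\,\big(b_1(H)-1\big).
\]
\item If $F$ is not cyclic, then $b_1(H)\geq2$.
\item The pro-$p$ completion of $H$ is a free pro-$p$ group.
\end{enumerate}
\end{proposition}

\begin{proof}
Coinduction from $H$ to $G$ is exact and takes finite modules to finite modules. By Shapiro's lemma and Lemma~\ref{lem:allp}, the functor $H^1(H;-)$ takes surjections of finite $p$-primary $H$-modules to surjections.

(1) In particular, every homomorphism $H\to\ZZ/p$ lifts to $\ZZ/p^m$ for all $m$. This would fail if $H_1(H;\ZZ)$ had a non-zero finite cyclic summand of $p$-power order.

(2) By (1) and Shapiro's lemma, $H^1(G;\F_p[F])$ has dimension $b_1(H)$. The coboundaries have dimension $|F|-1$, so
\[
\dim Z^1(\F_p[F])=b_1(H)-1+|F|.
\]
The same formula holds for $\widetilde H$ and $\widetilde F=G/\widetilde H$. The regular $\F_p$-module of the $p$-group $H/\widetilde H$ has only trivial composition factors. Inducing up, we see that $\F_p[\widetilde F]$ has a filtration with $[H:\widetilde H]$ factors, each isomorphic to $\F_p[F]$. By Lemma~\ref{lem:allp}, $\dim Z^1$ is additive on this filtration, and (2) follows.

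(3) Let $\overline C$ be the image of $C$ in $F$. For $M=\F_p[F]$, the space $M_C$ has dimension $[F:\overline C]$. The surjection $\ev_M$ factors through $H^1(G;M)$, so $b_1(H)\geq[F:\overline C]$. If $\overline C=F$, then the image of $\mu$ is central and $F$ is cyclic.

(4) Let $P$ be the pro-$p$ completion of $H$, and let $\xi\in H^2(P;\F_p)$. This class vanishes on some open normal subgroup $U$. So it maps to zero in $H^2(P;\Lambda)$, where $\Lambda=\F_p[P/U]$, and hence it is the image under the connecting map of a class in $H^1(P;\Lambda/\F_p)$. The groups $P$ and $H$ have the same $H^1$ with coefficients in $\Lambda$ and in $\Lambda/\F_p$. By the first paragraph of the proof, the class lifts to $H^1(P;\Lambda)$, and so $\xi=0$. Thus $H^2(P;\F_p)=0$, which means that $P$ is free \cite[I.4.2]{Serre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Case (3).} Let $H$ be the kernel of $G\to F$, and put $N=H\cap G'$. The twisted Alexander polynomial is the order of the finitely generated $\QQ[t^{\pm1}]$-module $H_1(G;\QQ[F][t^{\pm1}])$. As a vector space, this module is a finite direct sum of copies of $H_1(N;\QQ)$. So the hypothesis says exactly that $b_1(N)$ is finite.

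Suppose $K$ has infinitely many periods. By Theorem~\ref{thm:A}, all powers of some prime $p$ are periods. Let $H^{(j)}\subset H$ be the preimage of the subgroup of index $p^j$ in $H/N\cong\ZZ$. It is normal in $G$. Since $H^{(j)}/N\cong\ZZ$, we have $b_1(H^{(j)})\leq1+b_1(N)$. But parts (2) and (3) of Proposition~\ref{prop:structure} give $b_1(H^{(j)})\geq1+p^j$. This is a contradiction for large $j$.

\smallskip
\emph{Case (1).} We reduce to case (3), using an argument with prime power covers like that of Casson and Gordon \cite{CG}. The Alexander module $\mathcal A=G'/G''$ is finitely generated over $\ZZ[t^{\pm1}]$. We have $(t-1)\mathcal A=\mathcal A$, because $G/[G,G']$ is a central extension of $\ZZ$ and so is abelian. Since $\mathcal A\neq0$, it has a simple quotient. This is a finite field $\F$, say of characteristic $\ell$, on which $t$ acts by an element of some order $m>1$. Let $N$ be the kernel of $G'\to\F$, and let $H$ be generated by $N$ and $\mu^m$. Then $G/H\cong\F\rtimes\ZZ/m$ is not cyclic, and $H\cap G'=N$. It remains to show that $b_1(N)$ is finite.

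The $\F_\ell[t^{\pm1}]$-module $H_1(G';\F_\ell)=\mathcal A/\ell\mathcal A$ is finitely generated, and $t-1$ acts on it surjectively. So it is finite-dimensional. Since $G'/N$ is a finite $\ell$-group, the module $\F_\ell[G'/N]$ has only trivial composition factors. Therefore $H_1(N;\F_\ell)=H_1(G';\F_\ell[G'/N])$ is finite-dimensional as well. Now $H$ is finitely generated and $H/N\cong\ZZ$, so $H_1(N;\ZZ)$ is a finitely generated module over $\ZZ[t^{\pm m}]$. Its rank is at most the rank over $\F_\ell[t^{\pm m}]$ of its reduction modulo $\ell$, which is zero. Hence $b_1(N)$ is finite.

\smallskip
\emph{Case (2).} The group $G$ is residually finite and non-abelian, so it has a non-cyclic finite quotient. Suppose $K$ has infinitely many periods. By Theorem~\ref{thm:A}, all powers of some prime $p$ are periods. By Theorem~\ref{thm:C}, $\Aut(G)$ then contains an element of order $p^j$ for every $j$. Lemma~\ref{lem:resl} shows that $\ell=p$.

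Choose a characteristic subgroup $H\subset G$ of finite index that is residually $p$. It embeds in its pro-$p$ completion $P$, which is free by Proposition~\ref{prop:structure}(4). In particular, $H$ is torsion-free, and so are the factors $\gamma_j/\gamma_{j+1}$ of the closed lower central series of $P$. Let $\Gamma\subset\Aut(G)$ be the subgroup of finite index that acts trivially on $G/H$ and on $H_1(H;\ZZ/3)$. We show that $\Gamma$ is torsion-free. This bounds the torsion of $\Aut(G)$ and gives the required contradiction.

Let $\alpha\in\Gamma$ have finite order. By Minkowski's lemma, $\alpha$ acts trivially on $H_1(H;\ZZ)$ modulo torsion. By Proposition~\ref{prop:structure}(1), it therefore acts trivially on $P/\gamma_2$, and hence on every factor $\gamma_j/\gamma_{j+1}$. Suppose it acts trivially on $P/\gamma_j$, where $j\geq2$. Then $g\mapsto g^{-1}\alpha(g)$ defines a homomorphism $P\to\gamma_j/\gamma_{j+1}$, and replacing $\alpha$ by $\alpha^i$ multiplies this homomorphism by $i$. It must be zero, since $\alpha$ has finite order. By induction, $\alpha$ is trivial on $P$, and so on $H$.

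Finally, for $g\in G$ we have $\alpha(g)=gh$ with $h\in H$, and $\alpha^i(g)=gh^i$. As $H$ is torsion-free, $h=1$. Thus $\alpha=1$.
\end{proof}

\subsection{Examples}

\begin{example}
There are $76$ almost classical knots in the tables of \cite{BNW}, and $66$ of them have non-trivial Alexander polynomial. The criterion given there proves finiteness of the set of periods for $44$. Theorem~\ref{thm:B}(1) proves it for all $66$, even when they are regarded as welded knots.
\end{example}

\begin{example}[Knot $4.99$]
This knot has Alexander polynomial $2t-1$, which is trivial modulo $2$, so Murasugi's congruence excludes none of the periods $2^j$. By \cite{BNW} it is the closure of $\beta^2$, where $\beta=\sigma_1\tau_2\sigma_2^{-1}\tau_2$. Let $\sigma_i$ change the labels on its two strands by $(a,b)\mapsto(aba^{-1},a)$. Then $\beta$ sends $(x,y,z)$ to $(xyx^{-1},x^{-1}zx,x)$, and closing up $\beta^2$ gives
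\[
G=\langle x,z\mid z^{-1}xz=x^{-1}zx\rangle=\langle x,a\mid xax^{-1}=a^2\rangle,\qquad a=x^{-1}z.
\]
The automorphism group of this group is $\ZZ[\tfrac12]\rtimes\ZZ[\tfrac12]^\times$, in which every non-trivial element of finite order is an involution. By Corollary~\ref{cor:aut}, the only virtual or welded period of $4.99$ is $2$.
\end{example}

\begin{example}
Take two meridians $x,y$ with the relations $y=u^{-1}xu$ and $x=v^{-1}yv$, where $u=yx$ and $v=u^{-1}y^5$. Spelling out $u$ and $v$ as successive under-crossings gives a Gauss diagram, and hence a welded knot, with group
\[
G=\langle x,y\mid xyx=yxy,\ xy^5=y^5x\rangle.
\]
This is the group of the $5$-twist spun trefoil, the product of $\ZZ$ with the binary icosahedral group \cite{Zeeman}. Its Alexander module is zero, and it has torsion, so the knot is not classical. The group is linear, and by Theorem~\ref{thm:B}(2) the knot has finitely many periods.
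\end{example}

\begin{remark}\label{rem:left}
We have not proved that every non-trivial welded knot has finitely many periods. Suppose that $K$ is a counterexample. If $G\cong\ZZ$, our methods give no information. Otherwise $G$ is not linear over any field, $G'$ is perfect, and $\Aut(G)$ has unbounded torsion. In addition, either all finite quotients of $G$ are cyclic, or else only finitely many primes divide the periods of $K$ and $G$ satisfies all the conclusions of Proposition~\ref{prop:structure} for one of them. We do not know whether such a knot exists.
\end{remark}

\end{document}
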